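# Three primes in one ray class: a short proof of Keliher's theorem on ranks over quartic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keliher's theorem gives many $S_4$- or $A_4$-quartic fields, with prescribed cubic resolvent, over which a given elliptic curve has rank zero or, under a parity hypothesis, rank one. We give a short proof that treats both Galois groups at once. It removes the hypothesis on an auxiliary place and improves the lower bound for the number of fields.

## 1. Introduction

Let $E/\mathbb Q$ be an elliptic curve, and let $k$ be a cubic field with discriminant $d_k$ and Galois closure $\tilde k$. Write $N$ for the norm from $k$ to $\mathbb Q$, and $E^\alpha/k$ for the quadratic twist by $\alpha\in k^\times$. Dimensions are over $\mathbb F_2$. Implied constants may depend on $E$ and $k$, and $X$ is large.

**Theorem.** *Suppose that $\operatorname{Gal}(\mathbb Q(E[2])/\mathbb Q)\cong S_3$, that $\mathbb Q(E[2])$ and $\tilde k$ are linearly disjoint, and that $\operatorname{Sel}_2(E/\mathbb Q)=0$. Let $r\in\{0,1\}$ be the parity of $\dim\operatorname{Sel}_2(E/k)$.*

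*(a) There are $\gg X^{1/2}(\log X)^{-2/3}$ quadratic extensions $k(\sqrt\alpha)/k$, with discriminant of norm at most $X$, such that $N\alpha$ is a square and $\dim\operatorname{Sel}_2(E^\alpha/k)=r$.*

*(b) These extensions give $\gg X^{1/2}(\log X)^{-2/3}$ non-isomorphic quartic fields $K_\alpha$, with cubic resolvent $k$ and $|d_{K_\alpha}|\le X$, such that*
$$\operatorname{rk}E(K_\alpha)=\operatorname{rk}E^\alpha(k)\le r.$$
*Their Galois group is $A_4$ if $k$ is cyclic, and $S_4$ otherwise. In particular, the rank is $0$ if $r=0$. If $r=1$, the rank is $1$ under the parity condition $\operatorname{rk}E^\alpha(k)\equiv\dim\operatorname{Sel}_2(E^\alpha/k)\pmod 2$.*

### Previous results

Mazur and Rubin [MR, Theorems 1.4 and 1.7] proved the analogue of (a) for unrestricted quadratic twists. The statement for square-norm twists and quartic fields is due to Keliher [K, Theorems 1.1 and 1.4]. He assumes in addition that $k$ has a place $v_0$, unramified in $\tilde k$, which is either real with $\Delta_E<0$, or an odd prime of multiplicative reduction with $\operatorname{ord}_{v_0}\Delta_E$ odd. In place of $2/3$, his exponents are $5/6$ for $S_4$ and $8/9$ for $A_4$ [K, Proposition 4.1]. I know of no other proof. Other non-abelian groups are treated in [PR] and [KP].

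**The parity condition.** In [K, Theorem 1.1] this condition is printed for $E/k$. The last step of the proof there applies it to the twists of Selmer rank one, and I have stated it in that form. Neither that proof nor this one deduces rank one from parity for the untwisted curve alone. The condition on the twist is also necessary for $\operatorname{rk}E(K_\alpha)=1$. All other assertions of the Theorem are unconditional.

### What is new

The outline is that of [MR], as adapted in [K]. We lower the Selmer rank by twisting at two primes above one rational prime, and then twist at primes that have no effect. The simplifications are as follows.

1. Take $g\in G_{\mathbb Q}$ of order $3$ on $\tilde k$ and of order $2$ on $E[2]$. Because $g$ commutes with $g^3$, a prime whose Frobenius is close to $g^3$ splits into three primes *in the same ray class*. The quotient of any two gives a twist of norm $1$. This makes $v_0$ unnecessary.
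2. Selmer groups are compared using only local duality and the reciprocity law. We do not need [MR, Proposition 3.3], which is used in [K] and rests on Poitou–Tate duality and Kramer's parity theorem.
3. One count of ideals and the pigeonhole principle replace the two separate calculations with ray class characters in [K, §4].

The proof also supplies two steps that are not justified in [K, §§5–6]. The rank-lowering step needs two localization maps to be linearly independent, and not just nonzero. It must also be applied repeatedly, to twists that are no longer defined over $\mathbb Q$. Proposition 5 covers both points.

Sections 2–5 prove the Theorem and use no result of [K]. Section 6 is an optional supplement that removes the hypothesis $\operatorname{Sel}_2(E/\mathbb Q)=0$.

## 2. Comparing Selmer groups

Put $V=E[2]$ and $D=8|\Delta_Ed_k|$, where $\Delta_E$ is the minimal discriminant. Let $\mathcal A$ be the group of $\alpha\in k^\times$ that have square norm and are squares in $k_v$ for all $v\mid D\infty$.

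For $\alpha\in\mathcal A$, let $\mathfrak f_\alpha$ be the product of the primes at which $\alpha$ has odd valuation. This is the discriminant of $k(\sqrt\alpha)/k$. Put $m_\alpha=D\cdot N\mathfrak f_\alpha$.

We write $\beta\equiv1\pmod{m_\alpha\infty}$ in the sense of ray class groups. Such a $\beta$ is totally positive, and by Hensel's lemma it is a square at every prime dividing $m_\alpha$. If also the ideal $(\beta)$ has square norm, then $\beta\in\mathcal A$.

Identify $E^\alpha[2]$ with $V$. Let $L_v(\alpha)\subset H^1(k_v,V)$ be the Kummer image of $E^\alpha(k_v)$, so that
$$S(\alpha):=\operatorname{Sel}_2(E^\alpha/k)=\{c\in H^1(k,V): c_v\in L_v(\alpha)\text{ for all }v\}.$$
Clearly $L_v(\alpha)$ depends only on the class of $\alpha$ in $k_v^\times/k_v^{\times2}$. We use two standard facts.

* **(F1)** [MR, Lemmas 2.2, 2.10, 2.11] Let $v\nmid D\infty$, and let $U_v\subset H^1(k_v,V)$ be the unramified subgroup. Evaluation at Frobenius gives $U_v\cong V/(\mathrm{Frob}_v-1)V$. If $v\nmid\mathfrak f_\alpha$, then $L_v(\alpha)=U_v$. If $v\mid\mathfrak f_\alpha$, then $L_v(\alpha)\cap U_v=0$.
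* **(F2)** [M, Chapter I, §§3–4] Each $L_v(\alpha)$ is its own annihilator under the local Tate pairing $\langle\ ,\ \rangle_v$ on $H^1(k_v,V)$. Any two global classes satisfy $\sum_v\langle c_v,c'_v\rangle_v=0$.

**Lemma 1.** *Let $\alpha,\beta\in\mathcal A$ with $\beta\equiv1\pmod{m_\alpha\infty}$. If the localization map $S(\alpha)\to\bigoplus_{v\mid\mathfrak f_\beta}U_v$ is onto, then its kernel is $S(\alpha\beta)$.*

*Proof.* At a place $v\nmid\mathfrak f_\beta$ we have $L_v(\alpha)=L_v(\alpha\beta)$, because either $\beta$ is a local square or both groups equal $U_v$. It therefore suffices to show that each $c'\in S(\alpha\beta)$ vanishes at every $v\mid\mathfrak f_\beta$. By (F2),
$$\sum_{v\mid\mathfrak f_\beta}\langle c_v,c'_v\rangle_v=0\qquad\text{for all }c\in S(\alpha).$$
Surjectivity gives $c'_v\in U_v^\perp=U_v$ for every $v\mid\mathfrak f_\beta$. Then $c'_v=0$ by (F1). ∎

## 3. Lowering the Selmer rank

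By hypothesis,
$$\operatorname{Gal}(\tilde k(V)/\mathbb Q)=\operatorname{Gal}(\tilde k/\mathbb Q)\times\operatorname{Aut}(V).$$
Fix $g\in G_{\mathbb Q}$ acting with order $3$ on $\tilde k$ and with order $2$ on $V$. Let $\pi:V\to V/(g-1)V=\mathbb F_2$ be the quotient map.

The group $G_{\mathbb Q}$ acts on $H^1(\tilde k,V)$ by $(\gamma b)(x)=\gamma\, b(\gamma^{-1}x\gamma)$. This action factors through $\operatorname{Gal}(\tilde k/\mathbb Q)$, so $g^3$ acts trivially. Since $V^{G_{\tilde k}}=0$, inflation–restriction identifies $H^1(\mathbb Q,V)$ and $H^1(k,V)$ with the subspaces of $H^1(\tilde k,V)$ fixed by $G_{\mathbb Q}$ and $G_k$ respectively.

**Lemma 2.** *If $\alpha\in\mathcal A$, $c\in S(\alpha)$ and $gc=c$, then $c\in\operatorname{Sel}_2(E/\mathbb Q)$.*

*Proof.* Since $G_k$ and $g$ generate $G_{\mathbb Q}$, we have $c\in H^1(\mathbb Q,V)$. Let $\ell$ be a place of $\mathbb Q$. We claim that some $v\mid\ell$ has odd local degree $n_v$ and satisfies $L_v(\alpha)=L_v(1)$.

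We have $\sum_{v\mid\ell}n_v=3$. If $\ell\mid D\infty$, any $v$ of odd degree will do. Otherwise $\sum_{v\mid\ell}n_v\operatorname{ord}_v\alpha=\operatorname{ord}_\ell N\alpha$ is even. So some $v$ has $n_v$ odd and $\operatorname{ord}_v\alpha$ even, and (F1) proves the claim.

The image of $c$ in $H^1(\mathbb Q_\ell,E)$ therefore vanishes over $k_v$. It is killed by $n_v$ and by $2$, so it is zero. ∎

Let $\tilde k^{\rm ab}$ be the maximal abelian extension of $\tilde k$, and let $H$ be the absolute Galois group of $\tilde k^{\rm ab}(V)$. It is normal in $G_{\mathbb Q}$. Each class in $H^1(\tilde k,V)$ restricts to a homomorphism $H\to V$. The next lemma is standard; compare [MR, Lemma 3.5].

**Lemma 3.** *If $0\ne b\in H^1(\tilde k,V)$, then $b(H)=V$.*

*Proof.* The normal subgroup $\operatorname{Gal}(\tilde k^{\rm ab}(V)/\tilde k^{\rm ab})$ of $G_{\tilde k}/H$ maps isomorphically onto the commutator subgroup $A_3$ of $\operatorname{Aut}(V)$. It has odd order and fixes no nonzero vector, so $H^1(G_{\tilde k}/H,V)=0$ by inflation–restriction. Hence $b|_H\ne0$. Its image is $G_{\tilde k}$-stable, and $V$ is irreducible. ∎

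**Lemma 4.** *Let $\alpha\in\mathcal A$ and $h\in H$. There is a prime $p\nmid m_\alpha$ that splits in $k$ into three primes $\mathfrak p_0,\mathfrak p_1,\mathfrak p_2$ lying in one ray class modulo $m_\alpha\infty$, such that $U_{\mathfrak p_i}\cong\mathbb F_2$ and the localization map $S(\alpha)\to U_{\mathfrak p_i}$ is*
$$\lambda_i(c)=\pi\big((g^{-i}c)(h)\big)+\pi\big(c(g^3)\big).\tag{1}$$

*Proof.* Let $R\subset\tilde k^{\rm ab}$ be the ray class field of $k$ modulo $m_\alpha\infty$. Choose a finite Galois extension $M/\mathbb Q$ containing $R$ and $\tilde k(V)$, such that cocycles representing the finitely many classes of $S(\alpha)$ factor through $\operatorname{Gal}(M/k)$. By Chebotarev's theorem, some unramified prime $\mathfrak P$ of $M$, above some $p\nmid m_\alpha$, has Frobenius $hg^3|_M$.

This element fixes $\tilde k$, so $p$ splits in $k$ into the three primes $\mathfrak p_i=g^i\mathfrak P\cap k$. A Frobenius element at $\mathfrak p_i$ is
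$$g^i(hg^3)g^{-i}=h_ig^3,\qquad\text{where }h_i=g^ihg^{-i}\in H.$$
On $R$ it acts as $g^3$ for every $i$, so the $\mathfrak p_i$ lie in one ray class. On $V$ it acts as $g$. By (F1), $U_{\mathfrak p_i}\cong V/(g-1)V$, and the localization of $c$ is
$$\pi\big(c(h_ig^3)\big)=\pi\big(c(h_i)\big)+\pi\big(c(g^3)\big).$$
This equals (1), since $(g^{-i}c)(h)=g^{-i}c(h_i)$ and $\pi g=\pi$. ∎

**Proposition 5.** *If $\alpha\in\mathcal A$ and $\dim S(\alpha)\ge2$, then $\dim S(\alpha\beta)=\dim S(\alpha)-2$ for some $\beta\in\mathcal A$.*

*Proof.* For $0\le i<j\le2$, formula (1) shows that $h\mapsto\lambda_i-\lambda_j$ is a homomorphism
$$\phi_{ij}:H\to\operatorname{Hom}(S(\alpha),\mathbb F_2),\qquad \phi_{ij}(h)(c)=\pi\big((g^{-i}c-g^{-j}c)(h)\big).$$
Let $0\ne c\in S(\alpha)$. Since $\operatorname{Sel}_2(E/\mathbb Q)=0$, Lemma 2 gives $gc\neq c$, and hence $g^{-i}c\ne g^{-j}c$. By Lemma 3, $\phi_{ij}(h)(c)\ne0$ for some $h$. Thus $\phi_{ij}$ is onto, and its kernel has index $|S(\alpha)|\ge4$.

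Three subgroups of finite index at least $4$ cannot cover a group. So we may choose $h$ for which $\lambda_0,\lambda_1,\lambda_2$ are pairwise distinct. Two of them, say $\lambda_i$ and $\lambda_j$, are nonzero. Being distinct, they are linearly independent over $\mathbb F_2$.

Take the primes given by Lemma 4 for this $h$. Then $\mathfrak p_i\mathfrak p_j^{-1}=(\beta)$ with $\beta\equiv1\pmod{m_\alpha\infty}$. We have $N\beta=1$, so $\beta\in\mathcal A$, and $\mathfrak f_\beta=\mathfrak p_i\mathfrak p_j$. Lemma 1 gives $S(\alpha\beta)=\ker\lambda_i\cap\ker\lambda_j$, which has codimension $2$ in $S(\alpha)$. ∎

## 4. Counting twists: proof of (a)

Starting from $1\in\mathcal A$ and applying Proposition 5 repeatedly, we obtain $\alpha\in\mathcal A$ with $\dim S(\alpha)=r$. Fix this $\alpha$.

Let $\mathcal P$ be the set of degree-one primes $\mathfrak p\nmid m_\alpha$ of $k$ whose Frobenius has order $3$ on $V$. If $\mathfrak p\in\mathcal P$ has norm $p$, then $\mathfrak p^*=p\mathfrak p^{-1}$ is a squarefree ideal of norm $p^2$. Each prime $v\mid\mathfrak p^*$ has degree $1$ or $2$. Its Frobenius therefore also has order $3$ on $V$, and $U_v=0$.

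Let $\mathcal B$ be the set of products $\mathfrak p_1^*\cdots\mathfrak p_t^*$, where the $\mathfrak p_i\in\mathcal P$ have distinct norms. Let $a(n)$ be the number of ideals in $\mathcal B$ of norm $n^2$. The function $a$ is multiplicative and supported on squarefree integers, with $0\le a(p)\le3$. Chebotarev's theorem for the $S_3$-extension $k(V)/k$ gives
$$\sum_{p\le x}a(p)=\#\{\mathfrak p\in\mathcal P:N\mathfrak p\le x\}=\frac{x}{3\log x}+O\Big(\frac{x}{\log^2x}\Big).$$

We apply Wirsing's theorem [W]. For a nonnegative multiplicative function that is supported on squarefree integers, is bounded on primes, and satisfies $\sum_{p\le x}a(p)\sim\tau x/\log x$ with $\tau>0$, it gives
$$\sum_{n\le x}a(n)\asymp\frac{x}{\log x}\prod_{p\le x}\Big(1+\frac{a(p)}p\Big).$$
By partial summation, our product is $\asymp(\log x)^{1/3}$. Hence $\mathcal B$ contains $\gg X^{1/2}(\log X)^{-2/3}$ ideals of norm at most $X$.

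Fix a representative in $\mathcal B$ for each of the finitely many ray classes modulo $m_\alpha\infty$ that meet $\mathcal B$. For each $X$, one of these classes contains $\gg X^{1/2}(\log X)^{-2/3}$ ideals $\mathfrak b\in\mathcal B$ of norm at most $X$. Let $\mathfrak b_0$ be its representative. For each such $\mathfrak b$, write
$$\mathfrak b\mathfrak b_0^{-1}=(\beta),\qquad\beta\equiv1\pmod{m_\alpha\infty}.$$
Then $\beta\in\mathcal A$, and $U_v=0$ for all $v\mid\mathfrak f_\beta$. By Lemma 1, $S(\alpha\beta)=S(\alpha)$.

The ideals $\mathfrak b$ are squarefree, so they give distinct square classes $\alpha\beta$, at most one of which is trivial. Finally, $N\mathfrak f_{\alpha\beta}\le N(\mathfrak f_\alpha\mathfrak b_0\mathfrak b)\ll X$. Rescaling $X$ by a constant proves (a). ∎

## 5. Quartic fields: proof of (b)

The passage to quartic fields is classical (see [CT, §2]), and its use for ranks is from [K, §2]. We include the argument.

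Let $\alpha\in\mathcal A$ be a nonsquare, with quadratic character $\chi$ of $G_k$. Since $N\alpha$ is a square, $\alpha\notin\mathbb Q$. Let $x_1,x_2,x_3$ be square roots of its three conjugates. The action of $G_{\mathbb Q}$ on the $\pm x_i$ realizes $\rho=\operatorname{Ind}_k^{\mathbb Q}\chi$ by signed permutation matrices. As $x_1x_2x_3\in\mathbb Q$, each matrix has an even number of minus signs. So the image of $\rho$ lies in the symmetry group $C_2^2\rtimes S_3\cong S_4$ of the tetrahedron whose vertices are the points $(\pm1,\pm1,\pm1)$ with coordinate product $1$.

The element $\alpha$ is not a square in $\tilde k=k(\sqrt{d_k})$. Otherwise $\alpha\in d_kk^{\times2}$, and taking norms would make $d_k$, and hence $\alpha$, a square. So the image of $\rho$ contains a nontrivial element of $C_2^2$. Conjugating by $\rho(g)$ shows that it contains all three. The image is therefore $A_4$ if $k$ is cyclic, and $S_4$ otherwise.

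Let $K_\alpha$ be the quartic field fixed by the stabilizer of a vertex. Its cubic resolvent is $k$, because the three pairs of opposite edges correspond to the three coordinate axes. The permutation representation on the vertices is
$$\operatorname{Ind}_{K_\alpha}^{\mathbb Q}1\cong1\oplus\operatorname{Ind}_k^{\mathbb Q}\chi.$$
Take Artin conductors of both sides. Also pair both sides with $E(\tilde K_\alpha)\otimes\mathbb C$ and use Frobenius reciprocity. This gives
$$|d_{K_\alpha}|=|d_k|\,N\mathfrak f_\alpha,\qquad \operatorname{rk}E(K_\alpha)=\operatorname{rk}E(\mathbb Q)+\operatorname{rk}E^\alpha(k).\tag{2}$$

The field $K_\alpha$ determines $\rho$, and $\chi$ is a constituent of $\rho|_{G_k}$. So at most three square classes give the same field, up to isomorphism. The count in (b) now follows from Section 4 and (2).

For the twists constructed there, $\operatorname{rk}E^\alpha(k)\le\dim S(\alpha)=r\le1$, with equality under the parity condition. Since $\operatorname{Sel}_2(E/\mathbb Q)=0$ forces $\operatorname{rk}E(\mathbb Q)=0$, formula (2) completes the proof. ∎

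**Remark.** If $k$ is cyclic, then $g$ acts on $S(1)$, with no nonzero fixed vector by Lemma 2. Thus $|S(1)|\equiv1\pmod3$ and $r=0$. So the $A_4$ case never needs a parity condition.

## 6. Supplement: arbitrary Selmer group over $\mathbb Q$

**Proposition 6.** *The Theorem holds without the hypothesis $\operatorname{Sel}_2(E/\mathbb Q)=0$, if $\operatorname{rk}E(K_\alpha)$ is replaced by $\operatorname{rk}E(K_\alpha)-\operatorname{rk}E(\mathbb Q)$.*

*Proof.* Here, and only here, we use Kramer's congruence ([Kr]; see [MR, Theorem 2.7 and Lemmas 2.10, 2.11]). For $\alpha,\beta\in\mathcal A$ with $\beta\equiv1\pmod{m_\alpha\infty}$, it says that
$$\dim S(\alpha\beta)\equiv\dim S(\alpha)+\sum_{v\mid\mathfrak f_\beta}\dim U_v\pmod2.$$
So any twist by $\beta\equiv1\pmod{m_\alpha\infty}$ with $(\beta)=\mathfrak p_i\mathfrak p_j^{-1}$, for two distinct primes from Lemma 4, preserves the parity of the Selmer rank.

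Put $I(\alpha)=\{c\in S(\alpha):gc=c\}$. For such a $\beta$, a class in $I(\alpha\beta)$ is unramified at $\mathfrak p_i$ and $\mathfrak p_j$ by Lemma 2, so it vanishes there by (F1). The other local conditions are unchanged, so
$$I(\alpha\beta)\subset I(\alpha)\cap\ker\lambda_i.\tag{3}$$
If $I(\alpha)\ne0$, then Lemma 3 and (1) let us choose $h$ with $\lambda_0$ nonzero on $I(\alpha)$. Twisting with $(i,j)=(0,1)$ then makes $I$ strictly smaller. Starting from $\alpha=1$, we thus reach an $\alpha$ with $I(\alpha)=0$ and $\dim S(\alpha)\equiv r\pmod2$.

The proof of Proposition 5 used $\operatorname{Sel}_2(E/\mathbb Q)=0$ only to obtain $I(\alpha)=0$. By (3), the twist it constructs preserves this property. We can therefore lower the Selmer rank to $r$ and finish as in Sections 4 and 5. ∎

## References

Numbered statements in [K] and [MR], and comments on their proofs, refer to the arXiv versions.

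[CT] H. Cohen and F. Thorne, *Dirichlet series associated to quartic fields with given cubic resolvent*, Res. Number Theory 2 (2016).

[K] D. Keliher, *Rank growth of elliptic curves in $S_4$- and $A_4$-quartic extensions of the rationals*, Pacific J. Math. 331 (2024), 331–352; arXiv:2208.09497.

[KP] D. Keliher and S. W. Park, *Rank growth of elliptic curves over $S_3$ extensions with fixed quadratic resolvents*, arXiv:2502.05705.

[Kr] K. Kramer, *Arithmetic of elliptic curves upon quadratic extension*, Trans. Amer. Math. Soc. 264 (1981), 121–135.

[M] J. S. Milne, *Arithmetic Duality Theorems*, 2nd ed., 2006.

[MR] B. Mazur and K. Rubin, *Ranks of twists of elliptic curves and Hilbert's tenth problem*, Invent. Math. 181 (2010), 541–575; arXiv:0904.3709.

[PR] S. Pathak and A. Ray, *Rank stability of elliptic curves in certain non-abelian extensions*, arXiv:2401.13582.

[W] E. Wirsing, *Das asymptotische Verhalten von Summen über multiplikative Funktionen*, Math. Ann. 143 (1961), 75–102.
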